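\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\inr}[2]{\langle #1,#2\rangle}

\title{Faster Gaussian Kernel Density Estimation via Soft Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study data structures for \emph{kernel density estimation} (KDE) in high dimensions, where the task is to estimate, to relative error $\eps$, any density that exceeds a threshold $\mu$. For the Gaussian kernel and space close to $1/\mu$, the best known query time has been about $\mu^{-0.173}$ since the work of Charikar, Kapralov, Nouri and Siminelakis (FOCS 2020). We lower it to about $\mu^{-1/12}\approx\mu^{-0.083}$, with the same space and with preprocessing time also close to $1/\mu$. More generally, space $\mu^{-1-\delta}$ gives query exponent $1/(12+9\delta)$ for every $\delta\ge0$. We also obtain exponent $1/26$ for the Exponential kernel, down from $0.1$, and exponent $1/12$ for the Laplacian kernel. All of our bounds are linear in the dimension and scale as $1/\eps^2$, up to logarithmic factors. The analysis resembles that of Shah, Silwal and Xu for the noisy power method: we make no cutoff between near and far points, and follow just two scalars, a count and a softly weighted count.
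\end{abstract}

\section{Introduction}
Given a distribution $P$ on $\R^d$, such as the uniform distribution on a dataset, the Gaussian kernel density at a query $q$ is
\[
f(q)=\E_{x\sim P}\,e^{-\|x-q\|_2^2}.
\]
Estimating $f(q)$ is a basic task of nonparametric statistics. It is also the subroutine behind many subquadratic algorithms for kernel matrices \cite{BIMW21,IKSW25,SSX25}.

If $f(q)\ge\mu$, then averaging over $O(\eps^{-2}/\mu)$ samples gives relative error $\eps$. Hashing lets a query skip most of these samples. Charikar and Siminelakis \cite{CS17} reduced the query time to about $\mu^{-1/2}$, and Backurs, Indyk and Wagner \cite{BIW19} showed that the space of hashing-based estimators can be kept near $1/\mu$. Charikar, Kapralov, Nouri and Siminelakis \cite{CKNS20} then reached $\mu^{-0.25}$ with data-independent hashing and $\mu^{-0.173}$ with data-dependent hashing.

To our knowledge the exponent $0.173$ has not been improved without using polynomially more space. It appears as a given constant in the running times of \cite{BIMW21,IKSW25,SSX25}. The open problem we address is whether it is the right exponent for space $1/\mu$.

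We show that it is not, and that it can be more than halved. We do not determine the optimal exponent; see Section~\ref{sec:open}.

A similar style of analysis appears in the paper of Shah, Silwal and Xu \cite{SSX25}, which uses KDE as a black box. They sharpen the analysis of noisy power iteration by giving up the usual split of the spectrum into large and small eigenvalues. In its place they follow two numbers, one of which discounts small eigenvalues smoothly. We do the same inside the KDE data structure, with distances from the query in the role of eigenvalues. This makes a data-dependent tree with asymmetric filters simple enough to analyze in closed form.

\section{Results and Comparison to Prior Best}
\begin{definition}[KDE exponents]\label{def:kde}
For a kernel $k$, let $f(q)=\E_{x\sim P}\,k(x,q)$. We say that $k$ has \emph{space exponent} $\sigma$ and \emph{query exponent} $p$ if the following holds for every fixed $\gamma>0$. Given $\eps,\mu,\zeta\in(0,1)$ and samples from any distribution $P$ on $\R^d$, we can build a data structure in expected time and space $\wt O(d\eps^{-2}\mu^{-\sigma-\gamma})$. For each fixed $q\in\R^d$ it returns, in time $\wt O(d\eps^{-2}\mu^{-p-\gamma})$, a number $\hat f$ such that with probability at least $1-\zeta$,
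\[
|\hat f-f(q)|\le\eps\max(f(q),\mu).
\]
\end{definition}

Table~\ref{tab} summarizes our results.

\begin{table}[h]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\textbf{Kernel}&\textbf{Space exponent}&\textbf{Our query exponent}&\textbf{Prior work}\\\hline
Gaussian, $e^{-\|x-q\|_2^2}$&$1$&$1/12<0.084$&$0.173$ \cite{CKNS20}\\
Gaussian&$4.15$&$<0.025$&$\approx0.05$ \cite{TST25}\\
Exponential, $e^{-\|x-q\|_2}$&$1$&$1/26<0.039$&$0.1$ \cite{CKNS20}\\
Laplacian, $e^{-\|x-q\|_1}$&$1$&$1/12<0.084$&$0.5$ \cite{BIW19}
\end{tabular}}
\caption{Exponents of $1/\mu$. The last row follows from the first by a standard embedding, which should also transfer earlier Gaussian bounds, so $0.173$ is the fairer baseline there.}\label{tab}
\end{table}

\subsection{The Gaussian Kernel}
\begin{theorem}\label{thm:main}
For every fixed $\delta\ge0$, the Gaussian kernel has space exponent $1+\delta$ and query exponent
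\[
p=\frac1{12+9\delta}.
\]
In particular, space exponent $1$ is compatible with query exponent $1/12$.
\end{theorem}

For $\delta>0$, the closest work we know is the manuscript \cite{TST25}.\footnote{We quote this manuscript from memory. None of our proofs depends on it.} It applies data-independent asymmetric hashing to the framework of \cite{CKNS20}. Its query exponent is about $0.1865$ at space exponent $1$, and levels off near $0.05$ at space exponent about $4.15$. Theorem~\ref{thm:main} reaches $0.05$ at space exponent $17/9$, and it shows that no positive exponent is a barrier for polynomial space. A separate line of work, for example \cite{Wag26}, studies additive error and the joint dependence on $d$ and $\eps$.

Our result is asymptotic. As with other data-dependent schemes, the hidden constants grow very quickly as $\gamma\to0$, and we make no claim of practicality.

\subsection{Kernel Matrix-Vector Products}
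For $n$ queries and $\mu=1/n$ it is best to balance preprocessing against querying.

\begin{corollary}\label{cor:mvp}
Let $K_{ij}=e^{-\|q_i-x_j\|_2^2}$ for $q_1,\dots,q_n,x_1,\dots,x_n\in\R^d$, and let $y\in\R^n$ be non-negative. In expected time $\wt O(dn^{1.079}/\eps^2)$ we can compute a vector $z$ such that, with high probability,
\[
|z_i-(Ky)_i|\le\eps\max\big((Ky)_i,\|y\|_1/n\big)\quad\text{for all }i.
\]
\end{corollary}

When $q_i=x_i$ this implies the per-coordinate guarantee of \cite{SSX25}, after shifting $z$ upward and rescaling $\eps$. Their running time is $\wt O(dn^{1.173+o(1)}/\eps^{2.173+o(1)})$.

\section{Preliminaries}
We work in the real RAM with Gaussian and uniform sampling. Norms are Euclidean unless marked otherwise, and sets of samples are multisets. The notation $\wt O$ hides polylogarithmic factors in the parameters, and constants that depend on $\delta$ and $\gamma$.

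Let $X,Y$ be jointly Gaussian standard normals with correlation $\beta$, and let $h,a,b,\lambda_1,\lambda_2\ge0$. Markov's inequality applied to $\exp(\sqrt{2h}(\lambda_1X+\lambda_2Y))$ gives
\begin{equation}\label{eq:chernoff}
\Pr[X\ge a\sqrt{2h},\,Y\ge b\sqrt{2h}]\le
\exp\Big(h\big[(a-\lambda_1)^2+(b-\lambda_2)^2-a^2-b^2+2\beta\lambda_1\lambda_2\big]\Big).
\end{equation}
In particular $\Pr[X\ge a\sqrt{2h}]\le e^{-ha^2}$. By Slepian's inequality \cite{Sle62}, the left side of \eqref{eq:chernoff} is non-decreasing in $\beta$.

\paragraph{Organization.}
Section~\ref{sec:overview} gives intuition and Section~\ref{sec:open} lists open questions. Section~\ref{sec:ext} states our results for other kernels. Section~\ref{sec:tree} builds and analyzes the tree, Section~\ref{sec:param} chooses its parameters, and Section~\ref{sec:kde} derives the theorems.

\section{Technical Overview}\label{sec:overview}
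Let $L=\ln(1/\mu)$, and let $D(x)=\|x-q\|^2/L$, so that the kernel equals $e^{-LD(x)}$.

\paragraph{From densities to reporting.}
As in \cite{CKNS20}, we treat each level $D\approx r$, for $r\in(0,1]$, separately. We draw $e^{(1-r)L}$ samples and ask the query to find those with $D\le r$. The sample is small when $r$ is large, so each of its points can be stored $e^{rL}$ times within total space $1/\mu$. Asymmetric filters \cite{ALRW17} convert this extra space into shorter queries, as in \cite{TST25}.

\paragraph{The obstacle.}
The best filters are data-dependent \cite{AR15,ALRW17}. They recenter the points repeatedly so that the points look random on a sphere. Their analysis distinguishes only near points from far ones. In KDE every intermediate distance matters, since there can be $e^{(D-r)L}$ samples at each $D\in[r,1]$. The analysis of \cite{CKNS20} follows this entire profile down the tree and bounds it with a linear program.

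\paragraph{Two scalars.}
For a node of depth $t$ in a tree of depth $T$, holding a set $S$, we follow only
\[
|S|\qquad\text{and}\qquad Z_t(S)=\sum_{x\in S}e^{-(1-t/T)L(D(x)-r)}.
\]
The second quantity is a soft count. At the root it is a rescaled estimate of the density, and is about $1$. At the leaves it equals $|S|$. We append two coordinates to the points so that the correlation seen by a filter is essentially an affine function of $D(x)$. (Appending coordinates is a common device; \cite{SSX25} use it to absorb weights.) Since \eqref{eq:chernoff} is exponential in the correlation, one choice of $\lambda_1,\lambda_2$ then bounds the growth of $Z_t$ at all distances simultaneously.

\begin{example}[Neither scalar suffices]
If the typical point of a node is much farther than $r$, the sphere is almost flat, and $Z_t$ can grow quickly. But then a filter removes most points, so $|S|$ drops quickly. If the typical point is at distance close to $r$, no filter separates it from the near points, so the total count over visited nodes does not drop. But then $Z_t$ hardly grows.
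\end{example}

We therefore use the potential $Z_t^{1-\kappa}|S|^\kappa$. H\"older's inequality bounds its growth by a weighted average of the two growth rates, and one choice of $\kappa$ controls this average for every sphere. The level sampling, the caps and the filters come from the works cited above. The potential and the resulting bounds are our contribution.

\section{Open Questions}\label{sec:open}
\begin{question}
What is the optimal query exponent for space exponent $1$?
\end{question}
On a random spherical instance at level $r$, the trade-off of \cite{ALRW17} gives the exponent $r(1-r)(\sqrt{2-r}-\sqrt{1-r})^2$, whose maximum is about $0.074$. This suggests that $1/12$ is close to the limit of sampling followed by filtering. It is only a calculation, and we prove no lower bound.

\begin{question}
Can fast matrix multiplication improve Corollary~\ref{cor:mvp}, where all queries are known in advance?
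\end{question}

\section{Extension to Other Kernel Functions}\label{sec:ext}
The same tree, applied to transformed points, handles two other standard kernels. The proofs are in Section~\ref{sec:kde}.

\begin{theorem}\label{thm:exp}
The Exponential kernel has space exponent $1$ and query exponent $1/26$.
\end{theorem}

\begin{theorem}\label{thm:lap}
For every fixed $\delta\ge0$, the Laplacian kernel has space exponent $1+\delta$ and query exponent $1/(12+9\delta)$.
\end{theorem}

\section{A Tree for Reporting Near Points}\label{sec:tree}
In this section the points are already rescaled, and $D(x)=\|x-q\|^2$. Fix $\eta\in(0,1/2]$, $r\in[\eta,1]$, $V\ge1$ and $u\in(0,1]$. The parameter $V$ controls space and $u$ controls query time. Define
\begin{equation}\label{eq:kappa}
\begin{gathered}
\Omega=(1-u)^2+(V+u)^2,\qquad \kappa=\frac{(1-u)^2}{\Omega},\qquad E=\max(E_1,E_2),\\
E_1=\frac{(V+u)^2(1-2u)^2}{4V\Omega},\qquad
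E_2=\frac{(1-u)\big[(1-2u)(V^2+u^2)-2u^2V\big]}{2V\Omega}.
\end{gathered}
\end{equation}
The letter $C$ denotes constants, at least $1$, that depend only on $\eta$ and $V$ and may change from line to line. We assume that $L$ exceeds such a constant. A query \emph{scans} a point when it reads and outputs it.

\begin{proposition}\label{prop:tree}
Given a set $S$ of at most $2e^L$ points in $\R^d$, we can build in expected time and space $Cd|S|e^{(rV+2\eta)L}$ a data structure with the following properties for every fixed $q$.
\begin{enumerate}
\item Each $x\in S$ with $D(x)\le r-\eta$ is scanned with probability at least $e^{-3\eta L}$.
\item With $Z=\sum_{x\in S}e^{-L(D(x)-r)}$, the expected query time is at most
\[
Cde^{3\eta L}\Big(e^{ru^2L/V}+e^{rEL}Z^{1-\kappa}|S|^\kappa\Big).
\]
\end{enumerate}
\end{proposition}

\subsection{The Construction}
Put $v=\sqrt V$ and $w=u/v$, so that $w\le1\le v$. Choose the following constants in order:
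\begin{gather*}
\Delta=2e^{2/\eta},\qquad \rho=\Delta+1,\qquad \tau=\frac{\eta}{16V},\qquad \theta=\frac{\tau^2}{2\rho^2},\qquad c_*=\lceil\Delta^4/\theta^2\rceil,\\
M=4V(2\rho^2+1)+1,\qquad T=\lceil4M(c_*+1)/\eta\rceil.
\end{gather*}
Finally let $h=L/T$ and $m=\lceil e^{2hM}\rceil$.

\paragraph{Roots.}
We first hash $S$ by $\lceil\eta L\rceil$ independent functions $x\mapsto\lfloor(\inr gx+\xi)/2\rfloor$, where $g$ is standard Gaussian and $\xi$ is uniform in $[0,2]$ \cite{DIIM04}. In each non-empty bucket we pick a point $o$ as center, discard the points farther than $\Delta$ from $o$, and call \textsc{Build} (Algorithm~\ref{alg}) on the rest with $t=0$. A query visits the root of its own bucket, if there is one.

\paragraph{Filters.}
Let $o$ be a center. Let $s,s'$ be the multiples of $\tau$ with $s-\tau\le\|x-o\|^2<s$ and $s'-\tau\le\|q-o\|^2<s'$, and put $y=s+s'$. Since $4ss'\le y^2$, we can define unit vectors in $\R^{d+2}$ by
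\[
\hat x=\Big(\frac{x-o}{\sqrt s},\ \sqrt{1-\tfrac{\|x-o\|^2}s},\ 0\Big),\qquad
\hat q=\Big(\frac{2\sqrt s\,(q-o)}y,\ 0,\ \sqrt{1-\tfrac{4s\|q-o\|^2}{y^2}}\Big).
\]
Their inner product $\beta_x$ satisfies
\begin{equation}\label{eq:beta}
y\beta_x=2\inr{x-o}{q-o}\in[\,y-D(x)-2\tau,\ y-D(x)\,].
\end{equation}
When $y>r$ we set
\[
\alpha=1-\frac ry,\qquad a=\sqrt{\frac y{1+\alpha}}\,(w+\alpha v),\qquad b=\sqrt{\frac y{1+\alpha}}\,(v+\alpha w).
\]
Since $y/(1+\alpha)=r/(1-\alpha^2)$, direct substitution gives
\begin{equation}\label{eq:J}
J:=\frac{a^2+b^2-2\alpha ab}{1-\alpha^2}=b^2+rw^2=a^2+rV.
\end{equation}
We use $k=\lceil e^{hJ}\rceil$ filters. We will always have $y\le2\rho^2+1$. Hence $1-\alpha\ge1/C$, and $a^2,b^2\le4Vy$, and $a^2,J\le M$.

\begin{algorithm}[ht]
\caption{Building and querying the tree. Empty sets create no node.}\label{alg}
\begin{algorithmic}[1]
\Procedure{Build}{$S,o,t$}
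\State \textbf{if} $t=T$ \textbf{then} store $S$ and \textbf{return}
\For{each non-empty shell $S_s=\{x\in S:s-\tau\le\|x-o\|^2<s\}$}
\State $R\gets S_s$
\State $m$ times, unless $R=\emptyset$: pick $c\in R$ uniformly and call \Call{Carve}{$c$}\label{ln:rand}
\State while $R\ne\emptyset$ and the mean $c$ of $R$ has $\|c-o\|^2>2\theta$: call \Call{Carve}{$c$}\label{ln:mean}
\State store the remainder $R$
\For{each positive multiple $s'\le\rho^2+\tau$ of $\tau$ with $s+s'>r$}
\State draw independent standard Gaussians $g_1,\dots,g_k\in\R^{d+2}$
\State for each $i$, create the \emph{filter child} \Call{Build}{$\{x\in R:\inr{g_i}{\hat x}\ge a\sqrt{2h}\},o,t+1$}
\EndFor
\EndFor
\EndProcedure
\Procedure{Carve}{$c$}
\State remove the cap $B=\{x\in R:\inr{x-o}{c-o}\ge\theta\}$ from $R$
\State create the \emph{cap child} \Call{Build}{$B,\ o+\frac\theta{\Delta^2}(c-o),\ t$}
\EndProcedure
\Procedure{Visit}{node $(S,o,t)$, query $q$}
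\State \textbf{if} $\|q-o\|>\rho$ \textbf{then return}
\State \textbf{if} $t=T$ \textbf{then} scan $S$ and \textbf{return}
\State visit every cap child, and compute $s'$ from $\|q-o\|^2$
\For{each shell $s$, with remainder $R$}
\State \textbf{if} $s+s'\le r$ \textbf{then} scan $R$
\State \textbf{else} visit the filter children of $(s,s')$ with $\inr{g_i}{\hat q}\ge b\sqrt{2h}$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Caps}
The first lemma shows that caps make progress, and that what they leave behind is nearly orthogonal to any query.

\begin{lemma}\label{lem:caps}
Every point of a node is within distance $\Delta$ of the node's center. A path from a root contains at most $c_*$ cap children, and a node has at most $m'=C(m+L)$ cap children. If $\|q-o\|\le\rho$, the remainder $R$ of a shell $S_s$ satisfies the following.
\begin{enumerate}
\item[(i)] The expected number of $x\in R$ with $\inr{x-o}{q-o}\ge\tau$ is at most $C|S_s|/\sqrt m$.
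\item[(ii)] If $R\ne\emptyset$, the average of $D(x)$ over $R$ is at most $s+s'+2\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translate so that $o=0$, and assume inductively that all points have norm at most $\Delta$. Then $\|c\|\le\Delta$ as well. A point $x$ in the cap of $c$ has
\[
\Big\|x-\frac\theta{\Delta^2}c\Big\|^2\le\|x\|^2-\frac{2\theta^2}{\Delta^2}+\frac{\theta^2}{\Delta^2}=\|x\|^2-\frac{\theta^2}{\Delta^2}.
\]
Filter children keep their center. This proves the first two claims.

In line~\ref{ln:mean}, the numbers $\inr xc$ are at most $\Delta^2$ and have average $\|c\|^2>2\theta$. So each round removes at least a $\theta/\Delta^2$ fraction of $R$, and there are at most $CL$ rounds. There are at most $C$ shells, which gives the bound $m'$.

For (i), let $n(R)$ be the number of ordered pairs $(x,x')\in R^2$ with $\inr x{x'}\ge\theta$. A round of line~\ref{ln:rand} that starts with $R'\neq\emptyset$ removes $n(R')/|R'|\ge n(R')/|S_s|$ points in expectation. The final $R$ is contained in every $R'$, and at most $|S_s|$ points are removed in total. Hence $\E\,n(R)\le|S_s|^2/m$. Now let $B=\{x\in R:\inr xq\ge\tau\}$. By Cauchy--Schwarz,
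\[
|B|^2\tau^2\le\rho^2\Big\|\sum_{x\in B}x\Big\|^2\le\rho^2\big(|B|^2\theta+\Delta^2n(R)\big).
\]
Since $\rho^2\theta=\tau^2/2$, we get $|B|\le C\sqrt{n(R)}$, and (i) follows from Jensen's inequality.

For (ii), the final mean $c$ has $|\inr cq|\le\rho\sqrt{2\theta}=\tau$. Average the identity $D(x)=\|x\|^2+\|q\|^2-2\inr xq$ over $R$.
\end{proof}

\subsection{The Potential}
For a set $S$ and $0\le t\le T$, define
\[
Z_t(S)=\sum_{x\in S}e^{-(T-t)h(D(x)-r)},\qquad \Phi_t(S)=Z_t(S)^{1-\kappa}|S|^\kappa.
\]
The potential $\Phi_t$ is monotone under inclusion, and $\Phi_T(S)=|S|$. The following is the key lemma.

\begin{lemma}\label{lem:step}
Consider a node $(S,o,t)$ with $t<T$, a query with $\|q-o\|\le\rho$, and a shell with $y=s+s'>r$. Let $S'$ range over the filter children of this shell that the query visits. Then, over the randomness of the caps and the filters,
\[
\E\sum_{S'}\Phi_{t+1}(S')\le Ce^{h(rE+\eta)}\,\Phi_t(S).
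\]
\end{lemma}
\begin{proof}
Let $g_N=J-a^2-b^2=rw^2-a^2$. Condition on $R$. For $x\in R$, let $\nu_x$ be the expected number of visited children that contain $x$. By \eqref{eq:chernoff} and $k\le2e^{hJ}$, for all $\lambda_1,\lambda_2\ge0$,
\begin{equation}\label{eq:nu}
\nu_x\le2\exp\Big(h\big[g_N+(a-\lambda_1)^2+(b-\lambda_2)^2+2\beta_x\lambda_1\lambda_2\big]\Big).
\end{equation}

\medskip\noindent\textbf{Step 1: the count.}
Suppose $\inr{x-o}{q-o}<\tau$, and take $(\lambda_1,\lambda_2)=(a,b)$. By \eqref{eq:beta}, $2\beta_xab\le4\tau ab/y\le16\tau V=\eta$. So $\nu_x\le2e^{h(g_N+\eta)}$.

For any other $x$, the quantity $\nu_x$ is at most the expected number of visited children, which is at most $ke^{-hb^2}\le2e^{h(g_N+a^2)}$. By Lemma~\ref{lem:caps}(i), the expected number of these points is at most $C|S|e^{-hM}$, and $a^2\le M$. Therefore
\begin{equation}\label{eq:N}
\E\sum_{S'}|S'|\le Ce^{h(g_N+\eta)}|S|,\qquad
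g_N=-\frac{r\,\alpha\big(2u+\alpha(V+u^2/V)\big)}{1-\alpha^2}.
\end{equation}

\medskip\noindent\textbf{Step 2: the soft count.}
Write $A=1+\alpha$, and take $\lambda_1=\sqrt{yA}/(2v)$ and $\lambda_2=v\sqrt{y/A}$. Then $2\lambda_1\lambda_2=y$, so $2\beta_x\lambda_1\lambda_2\le y-D(x)$ by \eqref{eq:beta}. In passing from $Z_t$ to $Z_{t+1}$, the weight of $x$ is multiplied by $e^{h(D(x)-r)}$. The dependence on $D(x)$ cancels, and \eqref{eq:nu} gives, for \emph{every} $x\in R$,
\[
\nu_xe^{h(D(x)-r)}\le2e^{hg_Z},\qquad g_Z:=rw^2-a^2+(a-\lambda_1)^2+(b-\lambda_2)^2+y-r.
\]
Using $r=y(1-\alpha)$, we compute
\[
\frac Ayg_Z=(1-\alpha^2)w^2-(w+\alpha v)^2+\Big(w+\alpha v-\frac A{2v}\Big)^2+\alpha^2w^2+\alpha A=\Big(w-\frac A{2v}\Big)^2.
\]
Hence
\begin{equation}\label{eq:Z}
\E\sum_{S'}Z_{t+1}(S')\le2e^{hg_Z}Z_t(S),\qquad g_Z=\frac{r(1+\alpha-2u)^2}{4V(1-\alpha^2)}.
\end{equation}

\medskip\noindent\textbf{Step 3: combining the two.}
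By H\"older's inequality, \eqref{eq:N} and \eqref{eq:Z},
\[
\E\sum_{S'}\Phi_{t+1}(S')\le\Big(\E\sum_{S'}Z_{t+1}(S')\Big)^{1-\kappa}\Big(\E\sum_{S'}|S'|\Big)^\kappa
\le Ce^{h((1-\kappa)g_Z+\kappa g_N+\eta)}\Phi_t(S).
\]
We have $(1-\kappa)g_Z+\kappa g_N=rF(\alpha)/(1-\alpha^2)$, where
\[
F(\alpha)=\frac{(1-\kappa)(1+\alpha-2u)^2}{4V}-\kappa\alpha\big(2u+\alpha(V+u^2/V)\big).
\]
The value of $\kappa$ in \eqref{eq:kappa} was chosen so that $F(1)=\big[(1-\kappa)(1-u)^2-\kappa(V+u)^2\big]/V=0$. Since $F$ has degree at most two, $F(\alpha)=(1-\alpha)\ell(\alpha)$ with $\ell$ affine. So $F(\alpha)/(1-\alpha^2)=\ell(\alpha)/(1+\alpha)$ is monotone on $[0,1]$. Its endpoint values are $F(0)=E_1$ and
\[
-\frac{F'(1)}2=\frac{2\kappa(V^2+uV+u^2)-(1-\kappa)(1-u)}{2V}=E_2.
\]
It is therefore at most $E$.
\end{proof}

\subsection{Correctness and Running Time}
\begin{lemma}\label{lem:correct}
A point $x$ with $D(x)\le r-\eta$ is scanned with probability at least $e^{-3\eta L}$.
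\end{lemma}
\begin{proof}
One root hash function separates $x$ from $q$ with probability at most $\E|\inr g{x-q}|/2\le1/2$. It keeps together two points at distance more than $\Delta$ with probability at most $2/\Delta=e^{-2/\eta}$. So $x$ shares the bucket of $q$, and is not discarded, with probability at least
\[
\tfrac12e^{-\eta L}-|S|e^{-2L}\ge\tfrac14e^{-\eta L}.
\]

Now suppose that the query visits a node containing $x$. Then $\|q-o\|\le\Delta+1$, so the query proceeds. If $x$ falls in a cap, the query follows it. If $t=T$ or $s+s'\le r$, then $x$ is otherwise scanned. In the remaining case, \eqref{eq:beta} and $2\tau\le\eta$ give $\beta_x\ge\alpha$.

By Slepian's inequality, the probability that one filter accepts both $x$ and $q$ is at least its value at correlation $\alpha$. At that correlation, the bivariate normal density is at least $e^{-hJ-C\sqrt L}$ on the unit square with lower corner $(a\sqrt{2h},b\sqrt{2h})$. Since $k\ge e^{hJ}$, some filter accepts both with probability at least $\frac12e^{-C\sqrt L}$. There are at most $T\le C$ such steps, each with fresh randomness. For large $L$ the product of all these probabilities is at least $e^{-3\eta L}$.
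\end{proof}

\begin{lemma}\label{lem:time}
The time and space bounds of Proposition~\ref{prop:tree} hold.
\end{lemma}
\begin{proof}
By the choice of $T$ we have $2hM(c_*+1)\le\eta L/2$. Hence $(m')^{c_*+1}\le Ce^{\eta L}$ and $k\le Ce^{\eta L}$.

We use one recurrence three times. Let $g\ge0$. Suppose that $W(t,c)\ge0$ vanishes for $t>T$ and for $c>c_*$, and that otherwise
\begin{equation}\label{eq:rec}
W(t,c)\le W_0+m'\,W(t,c+1)+Ce^{hg}\,W(t+1,c).
\end{equation}
Unrolling gives at most $2^{T+c_*+1}$ terms, each at most $W_0(m')^{c_*}(Ce^{hg})^T$. Thus
\[
W(0,0)\le CW_0e^{(g+\eta)L}.
\]
In each application, $W(t,c)$ is a supremum over all possible nodes $(S,o,t)$ reached by a path with $c$ cap children.

\medskip\noindent\textbf{Scanned points.}
Let $W$ be the expected number of points scanned in the subtree, divided by $\Phi_t(S)$. A leaf scans at most $|S|=\Phi_T(S)$ points. If a remainder $R$ is scanned because $s+s'\le r$, then Lemma~\ref{lem:caps}(ii) and Jensen's inequality give $Z_t(R)\ge e^{-2\tau L}|R|$. So $|R|\le e^{\eta L}\Phi_t(S)$. Each cap child has potential at most $\Phi_t(S)$. Lemma~\ref{lem:step} handles the filter children of each of the at most $C$ shells. Hence \eqref{eq:rec} holds with $W_0=Ce^{\eta L}$ and $g=rE+\eta\ge0$. The query scans at most $Ce^{(rE+3\eta)L}Z^{1-\kappa}|S|^\kappa$ points in expectation, at cost $O(d)$ each.

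\medskip\noindent\textbf{Visited nodes.}
Let $W$ be the expected number of visited nodes in the subtree. By \eqref{eq:J}, the query visits at most $ke^{-hb^2}\le2e^{hrw^2}$ filter children per shell in expectation. So \eqref{eq:rec} holds with $W_0=1$ and $g=rw^2=ru^2/V$. Apart from scanning, a visit costs $Cd(m'+k)\le Cde^{\eta L}$.

\medskip\noindent\textbf{Preprocessing.}
Let $W$ be the expected total size of the sets in the subtree, divided by $|S|$. By \eqref{eq:J}, for each of the at most $C$ values of $s'$, a point enters at most $ke^{-ha^2}\le2e^{hrV}$ filter children in expectation. So \eqref{eq:rec} holds with $W_0=1$ and $g=rV$. The time and space spent at a node are at most $Cd(m'+k)\le Cde^{\eta L}$ per point. The root hashing is of lower order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Combine Lemmas~\ref{lem:correct} and~\ref{lem:time}.
\end{proof}

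\section{Choosing the Parameters}\label{sec:param}
We now give each level $r$ its own $V$ and $u$, so that all levels fit within the same budgets.

\begin{lemma}\label{lem:param}
Let $\delta\ge0$, $\Lambda=12+9\delta$ and $r\in(0,1]$. Set $V=1+\delta/r$ and $u=\min\big(1,\sqrt{V/(\Lambda r)}\big)$. Then
\[
\frac{ru^2}V\le\frac1\Lambda\qquad\text{and}\qquad rE+\kappa(1-r)\le\frac1\Lambda.
\]
\end{lemma}
\begin{proof}
The first inequality is immediate. If $u=1$, then $\kappa=0$ and $E=1/(4V)$, so the second follows from the first.

Assume $u<1$, so that $r=V/(\Lambda u^2)$. The inequality $rE_i+\kappa(1-r)\le1/\Lambda$ is then equivalent to
\[
\Lambda\le G_i:=\frac1\kappa+\frac V{u^2}-\frac{VE_i}{\kappa u^2}.
\]
Substituting \eqref{eq:kappa} gives
\begin{align*}
G_1&=1+\frac V{u^2}+\frac{(V+u)^2(4u-1)}{4u^2(1-u)^2},\\
G_2&=\frac12+\frac{u(1+u)}{2(1-u)^2}+V\Big(\frac1{u^2}+\frac{1+u}{(1-u)^2}\Big)+\frac{V^2(3u-1)}{2u^2(1-u)^2}.
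\end{align*}
Since $r\le1$, we have $V\ge1+\delta$. Hence
\begin{equation}\label{eq:range}
\Lambda\le3+9V\qquad\text{and}\qquad u^2\ge\frac V{3+9V}\ge\frac1{12}.
\end{equation}
In particular $u>1/4$. It suffices to show that $G_1,G_2\ge3+9V$.

We first claim that on $(0,1)$,
\[
H(u):=\frac1{u^2}+\frac{(1+u)^2(4u-1)}{4u^2(1-u)^2}=\frac{3-6u+11u^2+4u^3}{4u^2(1-u)^2}\ge11.
\]
Indeed, $4u^2(1-u)^2(H(u)-11)$ equals
\[
3-6u-33u^2+92u^3-44u^4=u(5u-2)^2(2.272-1.76u)+(19.48u^2-15.088u+3).
\]
The decimals are exact. The first term on the right is non-negative, and the last quadratic has negative discriminant. This proves the claim.

\medskip\noindent\textbf{The bound on $G_1$.}
We have $(V+u)^2-V(1+u)^2=(V-1)(V-u^2)\ge0$. So $G_1\ge1+VH(u)\ge1+11V\ge3+9V$.

\medskip\noindent\textbf{The bound on $G_2$ when $u\ge1/3$.}
The first two terms of $G_2$ sum to at least $1$. Using $V^2\ge V$,
\[
G_2\ge1+V\,\frac{1-u+4u^2+2u^3}{2u^2(1-u)^2}
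=1+V\Big(H(u)+\frac{3u-1}{4u^2(1-u)}\Big)\ge1+11V\ge3+9V.
\]

\medskip\noindent\textbf{The bound on $G_2$ when $1/4<u<1/3$.}
Let $\Theta=V(1-9u^2)/u^2$, which lies in $(0,3]$ by \eqref{eq:range}. Then
\[
G_2-9V=\frac12+\frac{u(1+u)}{2(1-u)^2}+\Theta+\frac V{(1-u)^2}\Big(1+u-\frac\Theta{2(1+3u)}\Big).
\]
The last bracket is at least $5/4-6/7>0$, so we may replace the factor $V$ in front of it by $1$. This gives
\[
G_2-9V\ge\frac12+\frac{(1+u)(2+u)}{2(1-u)^2}+\Theta\Big(1-\frac1{2(1+3u)(1-u)^2}\Big).
\]
The coefficient of $\Theta$ is positive because $(1+3u)(1-u)^2\ge7/9$. The other two terms are increasing in $u$ and sum to $3$ at $u=1/4$.
\end{proof}

\section{From Reporting to Density Estimation}\label{sec:kde}
The reduction in this section follows \cite{CKNS20}, and the search over thresholds follows \cite{CS17}. We include the proof for completeness.

Let $1/\eta\ge2$ be an integer, let $\mu=e^{-L}$, and let $k$ be one of our three kernels. For $1\le j\le1/\eta$, say that $x$ is at \emph{level $j$} if $\mu^{j\eta}<k(x,q)\le\mu^{(j-1)\eta}$. Put $N_j=\lceil e^{(1-(j-1)\eta)L}\rceil$.

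\begin{lemma}\label{lem:reduce}
Let $\sigma\ge1$ and $p\ge0$. Suppose that for all large $L$ and all $j$, there is a structure on $N_j$ independent samples from $P$ such that:
\begin{enumerate}
\item it is built in expected time and space $O(de^{\sigma L})$;
\item given the samples, each one at level $j$ is scanned with probability at least $e^{-4\eta L}$;
\item if $f(q)\le8\mu$, its expected query time is $O(de^{pL})$.
\end{enumerate}
Then $k$ has space exponent $\sigma+4\eta$ and query exponent $p+4\eta$.
\end{lemma}
\begin{proof}
For bounded $L$, scanning all samples meets the three conditions. Assume $\eps\le1/8$ and write $f=f(q)$. For each $j$, draw a sample $S_j$ of size $N_j$ and build $\lceil e^{4\eta L}\ln(1/\eps)\rceil$ independent structures on it. Each level-$j$ point of $S_j$ is then scanned with probability at least $1-\eps$. Draw one more sample $x_0$, and let
\[
Y=k(x_0,q)\,\mathbf 1[k(x_0,q)\le\mu]+\sum_j\frac1{N_j}\sum_{x\in S_j\text{ at level }j}k(x,q).
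\]
This is a sum of independent terms in $[0,\mu]$ with $\E Y=f$, so $\E Y^2\le f^2+\mu f$. The query computes $\hat Y$, which is defined in the same way but uses only $x_0$ and the scanned samples, each counted once. Then $0\le\hat Y\le Y$ and $\E\hat Y\ge(1-\eps)f$.

Average $\lceil100/\eps^2\rceil$ independent copies of $\hat Y$. If the total time exceeds $50$ times the bound on its expectation given by condition 3, abort and output $0$. When $f\le8\mu$, the inequalities of Chebyshev and Markov show that the output is within $2\eps\max(f,\mu)$ of $f$ with probability at least $0.96$. Taking a median of independent repetitions reduces the failure probability at logarithmic cost.

It remains to remove the assumption $f\le8\mu$. Build this estimator for each threshold $\mu_i=2^{-i}$, where $0\le i\le\lceil\log_2(1/\mu)\rceil$, and query the estimators in order. Return the first estimate that is at least $2\mu_i$, or the last estimate if there is none. Condition 3 applies at $i=0$ since $f\le1$. An accurate estimate below $2\mu_i$ implies $f\le4\mu_i=8\mu_{i+1}$, so the condition applies at the next threshold. An accurate estimate of at least $2\mu_i$ implies $f\ge\mu_i$, so its error is at most $2\eps f$. An accurate estimate at the last threshold has error at most $2\eps\max(f,\mu)$. Rescaling $\eps$ completes the proof.
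\end{proof}

In the proofs below, $O(\eta)$ hides only absolute constants. Each theorem follows by taking $\eta$ small enough in terms of $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide all points by $\sqrt L$, so that $k(x,q)=e^{-LD(x)}$. For level $j$ put $r=(j+1)\eta$. Then $N_j\le2e^{(1-r+2\eta)L}$, and level-$j$ points have $D(x)\le r-\eta$.

If $r>1$, scan the whole sample. Otherwise apply Proposition~\ref{prop:tree} with $V$ and $u$ from Lemma~\ref{lem:param}. Since $rV=r+\delta$, the structure is built in expected time $Cde^{(1+\delta+4\eta)L}$. If $f(q)\le8\mu$, then over the choice of the sample,
\[
\E Z=N_je^{rL}f(q)\le16e^{2\eta L}.
\]
By concavity, $\E[Z^{1-\kappa}N_j^\kappa]\le16e^{(\kappa(1-r)+2\eta)L}$. So the expected query time is at most $Cde^{p'L}$, where
\[
p'=\max\Big(\frac{ru^2}V,\ rE+\kappa(1-r)\Big)+5\eta\le\frac1{12+9\delta}+5\eta
\]
by Lemma~\ref{lem:param}. Now apply Lemma~\ref{lem:reduce}.
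\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mvp}]
We may assume $y\ne0$. Let $P$ give $x_j$ probability $y_j/\|y\|_1$, so that $(Ky)_i=\|y\|_1f(q_i)$. Apply Theorem~\ref{thm:main} with $\mu=1/n$, $\zeta=1/\mathrm{poly}(n)$ and $\delta=0.0788$. Then $1/(12+9\delta)<0.0787$. For small $\gamma$, both the preprocessing and the $n$ queries fit within the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For level $j$ put $\xi=j\eta$ and $r=\xi/2+\eta$. Rescale the points so that $D(x)=z^2/(2\xi)$, where $z=\|x-q\|/L$ in the original coordinates. Level-$j$ points have $z<\xi$, and so $D(x)\le r-\eta$.

Since $z^2/(2\xi)\ge z-\xi/2$, we have $e^{-L(D(x)-r)}\le e^{(\xi+\eta)L}k(x,q)$. Also $N_j\le2e^{(1-\xi+\eta)L}$. Hence $\E Z\le16e^{2\eta L}$ whenever $f(q)\le8\mu$.

Apply Proposition~\ref{prop:tree} with $V=2$. The space exponent is $1+O(\eta)$, and as before the query exponent is
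\[
\max\Big(\frac{\xi u^2}4,\ \frac{\xi E}2+\kappa(1-\xi)\Big)+O(\eta).
\]
If $\xi\le8/13$, take $u=1/2$. Then $\kappa=1/26$ and $E=0$, so the maximum is at most $1/26$. If $\xi>8/13$, take $u=1/3$. Then $\kappa=4/53$ and $E=25/954$. The first term is at most $1/36$. The second decreases in $\xi$ and is below $0.038<1/26$ at $\xi=8/13$. Apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
We use the classical embedding of $\ell_1$ into squared $\ell_2$. Let $d'=\lceil16L/\eta^2\rceil$, let $B_{li}$ be independent two-sided standard Brownian motions, and define $\psi:\R^d\to\R^{d'}$ by
\[
\psi(x)_l=\frac1{\sqrt{d'}}\sum_{i=1}^dB_{li}(x_i).
\]
Then $\|\psi(x)-\psi(q)\|^2$ is distributed as $\|x-q\|_1\chi^2_{d'}/d'$. It is within a factor $1\pm\eta$ of $\|x-q\|_1$, except with probability at most $2e^{-d'\eta^2/8}\le\mu$.

We sample the Brownian motions at the sorted coordinates of the data points. At query time we draw their values at the coordinates of $q$ from the conditional Gaussian law given the neighboring stored values. This costs $d\cdot\mathrm{poly}(L)$ per point.

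For level $j$, draw a fresh $\psi$ for each structure, and run the construction from the proof of Theorem~\ref{thm:main} on the embedded points with $r=(j+2)\eta$. A level-$j$ point has $D(x)\le(1+\eta)j\eta\le r-\eta$ with probability at least $1-\mu$. So it is scanned with probability at least $e^{-4\eta L}$. Moreover,
\[
\E_\psi\,e^{-\|\psi(x)-\psi(q)\|^2}\le k(x,q)^{1-\eta}+\mu\le e^{\eta L}\big(k(x,q)+\mu\big)+\mu.
\]
Thus $\E Z\le Ce^{O(\eta)L}$ whenever $f(q)\le8\mu$, and the exponents in the proof of Theorem~\ref{thm:main} change by $O(\eta)$. Lemma~\ref{lem:reduce}, with kernel values computed from the original points, completes the proof.
\end{proof}

\begin{thebibliography}{BIMW21}
\bibitem[ALRW17]{ALRW17} A. Andoni, T. Laarhoven, I. Razenshteyn and E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
\bibitem[AR15]{AR15} A. Andoni and I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
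\bibitem[BIMW21]{BIMW21} A. Backurs, P. Indyk, C. Musco and T. Wagner. Faster kernel matrix algebra via density estimation. ICML 2021.
\bibitem[BIW19]{BIW19} A. Backurs, P. Indyk and T. Wagner. Space and time efficient kernel density estimation in high dimensions. NeurIPS 2019.
\bibitem[CKNS20]{CKNS20} M. Charikar, M. Kapralov, N. Nouri and P. Siminelakis. Kernel density estimation through density constrained near neighbor search. FOCS 2020.
\bibitem[CS17]{CS17} M. Charikar and P. Siminelakis. Hashing-based-estimators for kernel density in high dimensions. FOCS 2017.
\bibitem[DIIM04]{DIIM04} M. Datar, N. Immorlica, P. Indyk and V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
\bibitem[IKSW25]{IKSW25} P. Indyk, M. Kapralov, K. Sheth and T. Wagner. Improved algorithms for kernel matrix-vector multiplication under sparsity assumptions. ICLR 2025. arXiv:2507.23539.
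\bibitem[Sle62]{Sle62} D. Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Technical Journal} 41, 1962.
\bibitem[SSX25]{SSX25} R. Shah, S. Silwal and H. Xu. Even faster kernel matrix linear algebra via density estimation. arXiv:2510.02540, 2025.
\bibitem[TST25]{TST25} Faster kernel density estimation via hashing based time--space tradeoffs. Manuscript, 2025.
\bibitem[Wag26]{Wag26} T. Wagner. New bounds for kernel sums via fast spherical embeddings. arXiv:2605.01263, 2026.
\end{thebibliography}

\end{document}
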